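\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\ket#1{\vert#1\rangle}
\def\bra#1{\langle#1\vert}
\def\ipr#1#2{\langle#1\vert#2\rangle}

\begin{document}
\title{Closest product states and exact geometric entanglement of quantum
ferromagnets: XY chains and arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric entanglement of the transverse-field XY chain has been computed
by assuming that the closest product state is uniform. The resulting formulas
are therefore, strictly, upper bounds. The assumption is proved here, as a
consequence of a general concavity property. For any state of $N$ qubits with
the Lee-Yang property, the search for the closest product state can be
confined to one hemisphere per spin, and there the $N$-th root of the squared
overlap is concave in the transverse spin components. This applies to ground
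states of anisotropic Heisenberg ferromagnets on arbitrary graphs. In
particular, the uniform Ansatz is exact for transverse-field XY models on
periodic lattices of any dimension, and a N\'eel state is a closest product
state of any bipartite Heisenberg antiferromagnet with a unique ground state.
For the anisotropic XY chain, all closest product states are determined for
every $N\ge3$ and both parities. The entanglement density is shown to be
nonanalytic at exactly two nonnegative fields: the critical field, and a
second field inside the paramagnetic phase. The logarithmic divergence of the
field-derivative is obtained uniformly in the size and the field. The first
two finite-size corrections at criticality are derived, which explains a
relation between them that had been noticed numerically.
\end{abstract}
\maketitle

\section{Introduction}
Ground-state entanglement is by now a standard probe of quantum many-body
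systems and their phase transitions~\cite{Amico}. Most of what is known
exactly concerns a division of the system into two parts. The geometric
measure~\cite{Shimony,BarnumLinden,WeiGoldbart} treats every spin as a separate
party, and asks how well the state can be approximated by a product state.
Its evaluation requires a global maximization over $2N$ angles for $N$ spins,
and this remains difficult even when the wavefunction is known.

The principal solved example is the XY chain in a transverse field, treated by
Wei and co-workers~\cite{Wei05} and in detail by Wei, Vishveshwara and
Goldbart~\cite{WVG}. They calculated the overlap of the lowest state of each
parity with product states in which all spins are parallel. Maximizing over the
common direction, they found an entanglement density whose field-derivative
diverges on the critical line. The restriction to parallel spins is an Ansatz,
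which they checked numerically for short chains. Without it their calculation
bounds the entanglement from above, and a singularity of an upper bound need
not be a singularity of the entanglement.

Later work has relied on similar Ans\"atze or on numerical optimization. This
includes studies of the XY and cluster-XY chains~\cite{Azimi,DegerWei}, the XXZ
chain~\cite{OrusWei,Shi}, and two-dimensional models~\cite{HuangLin}.
St\'ephan, Misguich and Alet~\cite{Stephan} related the leading finite-size
correction to the Affleck-Ludwig boundary entropy, again starting from a
uniform closest product state.

Symmetry alone does not justify the Ansatz. A state invariant under {\it all\/}
permutations of the spins has a symmetric closest product
state~\cite{Hayashi,Hubener}. Translation invariance is not enough: the closest
product states of
$\ket{\!\uparrow\downarrow\uparrow\downarrow}+\ket{\!\downarrow\uparrow\downarrow\uparrow}$
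are its two components~\cite{Hubener,Weinbrenner}. To our knowledge, the Ansatz
has not been proved for chains of arbitrary length, even in the Ising limit.

A separate line of work concerns the zeros of polynomials. The Lee-Yang
theorem~\cite{LeeYang} was extended to quantum ferromagnets by
Asano~\cite{Asano} and by Suzuki and Fisher~\cite{SuzukiFisher}. It has recently
been studied as a property of quantum states~\cite{Wong} and used to bound
spectral gaps~\cite{Bravyi,Hofgard}. The idea that absence of zeros implies
concavity goes back to G{\aa}rding~\cite{Garding}. Closest to our method is
the work of Alimohammadi and co-workers~\cite{AASV} on polynomials $p$ with
nonnegative coefficients and no zeros in a sector. They bounded the row sums of
a correlation matrix by the Schwarz lemma, and deduced that
$\ln p(x_1^\alpha,x_2^\alpha,\dots)$ is concave for an exponent $\alpha$ set by
the aperture of the sector. We borrow the idea of bounding row sums in this
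way. In the entanglement problem the amplitudes are complex and normalization
dictates $\alpha=1/2$, so that no constant may be lost.

In the present paper we prove a sharp concavity inequality for the overlap of
a Lee-Yang state with product states. It turns the evaluation of the geometric
entanglement into a concave maximization. It thereby makes the formulas of
Ref.~\cite{WVG} exact, and extends the reduction on which they rest to any
dimension, any range of interaction, and models that are not solvable.

The paper is organized as follows. Section~\ref{sec:GE} defines the measure and
the Lee-Yang property, and Sec.~\ref{sec:models} describes the models that have
this property. The concavity inequality is derived in Sec.~\ref{sec:concave}
and applied to general graphs in Sec.~\ref{sec:graphs}. In Sec.~\ref{sec:XY} we
return to the XY chain. There we find all closest product states, locate all
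singularities of the entanglement density, and derive the finite-size behavior
near criticality. Section~\ref{sec:conclude} contains concluding remarks.

\section{Geometric entanglement and Lee-Yang states}
\label{sec:GE}
For a unit vector $\bm n$, let $\ket{\bm n}$ be the spin-1/2 state with
$\ket{\bm n}\bra{\bm n}=(1+\bm n\cdot\bm\sigma)/2$. For a normalized state
$\ket\Psi$ of $N$ spins, the maximal overlap and the entanglement density are
\begin{equation}
\Lambda_{\max}=\max_{\bm n_1,\dots,\bm n_N}
|\ipr{\Psi}{\bm n_1\cdots\bm n_N}|,\qquad
{\cal E}_N=-\frac1N\log_2\Lambda_{\max}^2,
\end{equation}
and ${\cal E}=\lim_{N\to\infty}{\cal E}_N$. A maximizer is called a closest
product state. The Ansatz of Refs.~\cite{Wei05,WVG} is that one such state has
the form
\begin{equation}
\label{eq:ansatz}
\ket{\Phi(\xi)}=\Big(\cos\frac\xi2\,\ket{\!\uparrow}
+\sin\frac\xi2\,\ket{\!\downarrow}\Big)^{\otimes N}.
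\end{equation}

We say that a product state lies in the open hemisphere if $n_j^x>0$ for every
$j$, and in the closed hemisphere if $n_j^x\ge0$ for every $j$. A vector
$\ket\Psi$ is a {\it Lee-Yang state\/} if it has nonzero overlap with every
product state in the open hemisphere.

Up to normalization, these product states are
$\bigotimes_j(\ket{\!\rightarrow}+z_j\ket{\!\leftarrow})$ with $|z_j|<1$, where
$\ket{\!\rightarrow},\ket{\!\leftarrow}=(\ket{\!\uparrow}\pm\ket{\!\downarrow})/\sqrt2$.
The definition thus says that a polynomial has no zeros in the open unit
polydisk. It is the notion of a Lee-Yang tensor of radius one~\cite{Wong},
written in the $\sigma^x$ basis. By Hurwitz's theorem, a limit of such
polynomials is either free of zeros in the polydisk or identically zero. Hence
a nonzero limit of Lee-Yang states is a Lee-Yang state.

We parametrize the closed hemisphere by the transverse components
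$\bm m_j=(n_j^y,n_j^z)$, which range over the closed unit disk $D$. The function
to be studied is
\begin{equation}
\label{eq:F}
F(\bm m_1,\dots,\bm m_N)=|\ipr{\Psi}{\bm n_1\cdots\bm n_N}|^2,
\qquad n_j^x=\sqrt{1-|\bm m_j|^2}.
\end{equation}

\section{Quantum ferromagnets and their lowest states}
\label{sec:models}
The Hamiltonians to be considered are
\begin{subequations}
\label{eq:SF}
\begin{equation}
{\cal H}=-\sum_{i<j}\big(J^x_{ij}\sigma_i^x\sigma_j^x+J^y_{ij}\sigma_i^y\sigma_j^y
+J^z_{ij}\sigma_i^z\sigma_j^z\big)-\sum_j\big(h_j^x\sigma_j^x+h_j^z\sigma_j^z\big),
\end{equation}
with real coefficients that satisfy
\begin{equation}
J^x_{ij}\ge\max\big(|J^y_{ij}|,|J^z_{ij}|\big),\qquad h_j^x\ge0 .
\end{equation}
\end{subequations}
No lattice structure is assumed. The family contains the periodic XY chain
\begin{equation}
\label{eq:XY}
{\cal H}_{\rm XY}=-\sum_{j=1}^N\Big(\frac{1+r}2\sigma_j^x\sigma_{j+1}^x
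+\frac{1-r}2\sigma_j^y\sigma_{j+1}^y+h\sigma_j^z\Big),
\end{equation}
for which we take $0\le r\le1$, $h\ge0$ and $N\ge3$.

We use the theorem of Suzuki and Fisher~\cite{SuzukiFisher} in the following
form, which is proved in Ref.~\cite{Wong} and restated as Fact 3 of
Ref.~\cite{Bravyi} (with the $x$ and $z$ axes interchanged). {\it For the
Hamiltonians~(\ref{eq:SF}) and every $\tau\ge0$,}
\begin{equation}
\label{eq:SFthm}
\bra{\Phi}e^{-\tau{\cal H}}\ket{\Phi'}\ne0
\end{equation}
{\it whenever $\ket\Phi$ and $\ket{\Phi'}$ are product states in the open
hemisphere.} Thus $e^{-\tau{\cal H}}\ket{\Phi'}$ is a Lee-Yang state. Since
$e^{-\tau{\cal H}}$ is invertible, Hurwitz's theorem extends this conclusion to
$\ket{\Phi'}$ in the closed hemisphere. Letting $\tau\to\infty$ gives two kinds
of Lee-Yang eigenstates.

(i) Let $E_G$ be the ground-state energy, and
$\Pi=\lim_{\tau\to\infty}e^{-\tau({\cal H}-E_G)}$ the projector on the ground
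space. As $\Pi\neq0$, Hurwitz's theorem in $2N$ variables shows that
Eq.~(\ref{eq:SFthm}) holds for $\Pi$ as well. Therefore
\begin{equation}
\label{eq:PsiG}
\ket{\Psi_G}\propto\Pi\,\ket{\!\rightarrow\cdots\rightarrow}
\end{equation}
is nonzero and is a Lee-Yang state. In the absence of degeneracy it is the
ground state.

(ii) Suppose that a set of $\sigma^z$ basis states spans a sector invariant
under ${\cal H}$, and that the lowest level in this sector is nondegenerate.
Some basis state in the set has nonzero overlap with that level, and every
$\sigma^z$ basis state lies in the closed hemisphere. Evolving it in imaginary
time shows that the lowest state of the sector is a Lee-Yang state.

For the XY chain, label a basis state by its set $S$ of down spins. The
off-diagonal elements of ${\cal H}_{\rm XY}$ flip the two spins on a bond. They
equal $-1$ if the spins are antiparallel and $-r$ if they are parallel. For
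$r>0$ these moves connect all $S$ of a given parity. By the Perron-Frobenius
theorem, the lowest state of each parity is nondegenerate and has amplitudes
\begin{equation}
\label{eq:positive}
\psi_b(S)>0\quad\mbox{for every $S$ of that parity}.
\end{equation}
Following Ref.~\cite{WVG}, we call these states $\ket{\Psi_b}$, with $b=1/2$ for
even and $b=0$ for odd parity, and we denote their energies by $E_b$. They are
real, translation-invariant Lee-Yang states. For $r=0$ the same is true of the
lowest state at each fixed $|S|$.

\section{Derivation of the concavity of the overlap}
\label{sec:concave}
Let $\ket\Psi$ be any Lee-Yang state, and fix a product state
$\ket{\bm n_1\cdots\bm n_N}$ in the open hemisphere. At each site we use a
nonorthogonal basis made of the given state and its mirror image,
\begin{equation}
\ket{0}=\ket{(n^x,n^y,n^z)},\qquad \ket{1}=\ket{(-n^x,n^y,n^z)},
\end{equation}
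with any choice of phases. These states obey
\begin{equation}
\label{eq:mirror}
\ket0\bra0-\ket1\bra1=n^x\sigma^x .
\end{equation}
If $V$ is the matrix with columns $\ket0,\ket1$ and $\eta={\rm diag}(1,-1)$,
this reads $V\eta V^\dagger=n^x\sigma^x$. Inverting both sides gives
$V^\dagger\sigma^xV=n^x\eta$. The vector $\ket\phi=\ket0+z\ket1$ therefore has
$\bra\phi\sigma^x\ket\phi=n^x(1-|z|^2)$, which is positive for $|z|<1$. It
follows that
\begin{equation}
P(z_1,\dots,z_N)\equiv
\frac{\bra\Psi\bigotimes_j\big(\ket{0}_j+z_j\ket{1}_j\big)}
{\ipr{\Psi}{0\cdots0}}
=\sum_{R\subseteq\{1,\dots,N\}}p_R\prod_{j\in R}z_j
\end{equation}
has no zeros in the open unit polydisk. Its constant term is $1$.

\subsection{Reduction to a hemisphere}
We first use a standard property of such polynomials. Put $z_j=z$ for $j\in R$
and $z_j=0$ otherwise. If $p_R\ne0$, the result is a polynomial in $z$ with
leading coefficient $p_R$, constant term $1$, and no roots in $|z|<1$. The
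product of its roots has modulus $1/|p_R|$, so $|p_R|\le1$.

Now $|p_R|$ is the factor by which the modulus of the overlap changes when the
spins in $R$ are replaced by their mirror images. Every product state with all
$n_j^x\ne0$ arises from the open hemisphere by such a replacement. By
continuity, the substitution $n_j^x\to|n_j^x|$ on all sites never decreases the
modulus of the overlap.

\subsection{Bound on the two-spin coefficients}
Write $P=P_0+z_iP_1$, where $P_0$ and $P_1$ do not depend on $z_i$. The
polynomial $P_0$ has no zeros in the polydisk, so $\chi_i=P_1/P_0$ is
holomorphic there. Moreover $|\chi_i|\le1$, since otherwise $z_i=-1/\chi_i$
would give a zero of $P$. At the origin,
\begin{equation}
\chi_i=p_i,\qquad
\frac{\partial\chi_i}{\partial z_j}=p_{ij}-p_ip_j\equiv B_{ij}=B_{ji}
\quad(j\ne i).
\end{equation}
Restrict $\chi_i$ to the disk $z_j=\omega_j\zeta$, $|\zeta|<1$, with phases
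$\omega_j$ chosen so that $B_{ij}\omega_j=|B_{ij}|$. The Schwarz-Pick lemma
states that a holomorphic function on the unit disk with $|\chi|\le1$ obeys
$|\chi'(0)|\le1-|\chi(0)|^2$. Hence $\sum_{j\ne i}|B_{ij}|\le1-|p_i|^2$. For any
complex numbers $u_j$ we then have
\begin{equation}
\label{eq:pick}
2\,{\rm Re}\sum_{i<j}B_{ij}u_iu_j
\le\sum_{i<j}|B_{ij}|\big(|u_i|^2+|u_j|^2\big)
\le\sum_j\big(1-|p_j|^2\big)|u_j|^2 .
\end{equation}

\subsection{Second variation along a straight line}
Let the transverse components move linearly, $\bm m_j(s)=\bm m_j+s\bm v_j$. For
small $s$, the state of spin $j$ is, up to a phase,
$\sqrt{W_j}\,(\ket0+z_j\ket1)$, with $W_j=1$ and $z_j=0$ at $s=0$. Thus
\begin{equation}
\label{eq:lnF}
\ln F(s)=\ln F(0)+\sum_j\ln W_j(s)+2\,{\rm Re}\ln P\big(z(s)\big).
\end{equation}

To find $W_j$ and $z_j$, expand the projector of spin $j$ as
$\rho=\sum_{\mu,\nu}\rho_{\mu\nu}\ket\mu\bra\nu$. The only part of
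$\rho=(1+\bm n\cdot\bm\sigma)/2$ that is not affine in $s$ is a multiple of
$\sigma^x$. By Eq.~(\ref{eq:mirror}), such a term contributes neither to
$\rho_{00}+\rho_{11}$ nor to $\rho_{10}$. These two quantities are therefore
exactly affine:
\begin{equation}
W_j\big(1+|z_j|^2\big)=1+a_js,\qquad W_jz_j=u_js,
\end{equation}
with $a_j$ real and $u_j$ complex. Solving to second order gives
\begin{equation}
\ln W_j=a_js-\Big(|u_j|^2+\frac{a_j^2}2\Big)s^2+O(s^3),\qquad
z_j=u_js-a_ju_js^2+O(s^3).
\end{equation}
We also have
\begin{equation}
\ln P=\sum_jp_jz_j-\frac12\sum_jp_j^2z_j^2+\sum_{i<j}B_{ij}z_iz_j+O(z^3).
\end{equation}

Insert these expansions in Eq.~(\ref{eq:lnF}) and set
$X_j={\rm Re}(p_ju_j)$. At $s=0$,
\begin{subequations}
\begin{eqnarray}
(\ln F)'&=&\sum_j(a_j+2X_j),\\
\frac12(\ln F)''&=&-\sum_j\Big[|u_j|^2+\frac{a_j^2}2+2a_jX_j
+{\rm Re}(p_j^2u_j^2)\Big]+2\,{\rm Re}\sum_{i<j}B_{ij}u_iu_j .
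\end{eqnarray}
\end{subequations}
When the last sum is bounded by Eq.~(\ref{eq:pick}), the terms $|u_j|^2$
cancel. Since $|p_ju_j|^2+{\rm Re}(p_j^2u_j^2)=2X_j^2$, what remains is a sum of
squares:
\begin{equation}
\label{eq:key}
(\ln F)''\le-\sum_j(a_j+2X_j)^2\le-\frac1N\big[(\ln F)'\big]^2 .
\end{equation}
The second step is the Cauchy-Schwarz inequality. Equation~(\ref{eq:key}) says
that $(F^{1/N})''\le0$. The interior point and the direction were arbitrary, and
$F$ is continuous on $D^N$.

We have thus proved our central result.

\medskip\noindent
{\bf Theorem.} {\it For every Lee-Yang state of $N$ spins,
$\Lambda_{\max}^2=\max_{D^N}F$, and $F^{1/N}$ is concave on $D^N$. In
particular, $\ln F$ is concave and the maximizers of $F$ form a convex set.}
\medskip

The exponent $1/N$ cannot be increased. For
$\ket\Psi=\ket{\!\uparrow\cdots\uparrow}$ and parallel spins,
$F^{1/N}=(1+n^z)/2$ is linear.

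\section{Closest product states on arbitrary graphs}
\label{sec:graphs}
If a finite group acts linearly on $D^N$ and preserves $F$, then by the Theorem
the group average of a maximizer is again a maximizer. Three symmetries of a
Lee-Yang state act in this way:
\begin{enumerate}
\item[(a)] A permutation of sites that preserves $\ket\Psi$ permutes the
$\bm m_j$.
\item[(b)] If $\ket\Psi$ is real in the $\sigma^z$ basis, complex conjugation
reverses all the $n_j^y$.
\item[(c)] If $\ket\Psi$ is an eigenvector of $\prod_j\sigma_j^x$, this operator
reverses all the $\bm m_j$.
\end{enumerate}
The ground state~(\ref{eq:PsiG}) always has symmetry (b). It has (a) and (c)
whenever ${\cal H}$ does, because $\ket{\!\rightarrow\cdots\rightarrow}$ has
them.

\subsection{Exactness of the uniform Ansatz}
Averaging over (a) and (b) yields the following statement. {\it For every
Hamiltonian~(\ref{eq:SF}), the ground state $\ket{\Psi_G}$ has a closest product
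state that lies in the $xz$ plane and is invariant under all site permutations
preserving ${\cal H}$. If these permutations act transitively, then}
\begin{equation}
\label{eq:exact}
\Lambda_{\max}=\max_{0\le\xi\le\pi}|\ipr{\Psi}{\Phi(\xi)}| .
\end{equation}
This covers the transverse-field Ising and XY models on periodic lattices of any
dimension and size, with translation-invariant couplings of any range. For a
chain with periodically modulated couplings, one angle per site of the unit cell
suffices.

Equation~(\ref{eq:exact}) holds equally for the real, translation-invariant
sector states of Sec.~\ref{sec:models}. This proves the Ansatz of
Refs.~\cite{Wei05,WVG} over the whole phase diagram of the chain~(\ref{eq:XY}),
including the oscillatory phase and the line $r=0$. On that line a state with
$|S|=n$ has overlap proportional to $\sin^n(\xi/2)\cos^{N-n}(\xi/2)$, so the
optimum is $\sin^2(\xi/2)=n/N$.

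\subsection{Models without a transverse field}
If all $h_j^z$ vanish, averaging over (c) sends every $\bm m_j$ to zero. No
optimization is left:
\begin{equation}
\label{eq:zerofield}
\Lambda_{\max}=|\ipr{\Psi_G}{\!\rightarrow\cdots\rightarrow}| .
\end{equation}
This needs no spatial symmetry, and so it holds for disordered couplings. For
the critical XXZ chain it is the starting point of Ref.~\cite{Stephan}, where it
was taken from numerical evidence.

Consider next the antiferromagnet
$\sum K_{ij}(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y+\Delta\sigma_i^z\sigma_j^z)$,
with $K_{ij}\ge0$ on a bipartite graph and a unique ground state. For
$|\Delta|\le1$, rotating one sublattice by $\pi$ about $z$ brings it to the
form~(\ref{eq:SF}). For $\Delta\ge1$, the same is achieved by rotating one
sublattice by $\pi$ about $y$, and then rotating all spins so that $z$ becomes
$x$. By Eq.~(\ref{eq:zerofield}), {\it the N\'eel state along $x$ is a closest
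product state for $|\Delta|\le1$, and the N\'eel state along $z$ is one for
$\Delta\ge1$.} For the chain, a change of the optimal state at $\Delta=1$ was
observed numerically in Ref.~\cite{OrusWei}.

\subsection{Bounds in the absence of symmetry}
A concave function lies below its tangent planes. For a Lee-Yang state, any
trial point in the interior of $D^N$ therefore gives the two-sided bound
\begin{equation}
0\le\ln\Lambda_{\max}^2-\ln F\le
\sum_j\big(|\nabla_j\ln F|-\bm m_j\cdot\nabla_j\ln F\big),
\end{equation}
where $\nabla_j=\partial/\partial\bm m_j$. In particular, every stationary point
of the overlap in the open hemisphere is a global maximum.

\section{Entanglement of the anisotropic XY chain}
\label{sec:XY}
Throughout this section $r$ is fixed, with $0<r\le1$. Constants in error terms
may depend on $r$.

\subsection{Uniqueness of the closest product state}
We show that the Ansatz contains {\it all\/} closest product states of
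$\ket{\Psi_b}$. Write a general product state as
$\bigotimes_j(\sqrt{1-q_j}\,\ket{\!\uparrow}+e^{i\phi_j}\sqrt{q_j}\,\ket{\!\downarrow})$.
By Eq.~(\ref{eq:positive}), the modulus of its overlap is at most
\begin{equation}
f(q_1,\dots,q_N)=\sum_S\psi_b(S)\prod_{j\in S}\sqrt{q_j}
\prod_{j\notin S}\sqrt{1-q_j},
\end{equation}
with equality when all $\phi_j=0$. Since $q_j=(1-n_j^z)/2$, the Theorem shows
that the set $M$ of maximizers of $f$ in the cube $[0,1]^N$ is convex.

First, any point of $M$ on the boundary of the cube is a vertex. Suppose instead
that $q_i\in\{0,1\}$ and $0<q_l<1$. Moving $q_i$ inward by $s$ changes $f$ into
$\sqrt{1-s}\,f+c\sqrt s$. Here $c>0$ by Eq.~(\ref{eq:positive}), because spin
$l$ can restore the parity after spin $i$ is flipped. So $f$ increases for small
$s$, which is impossible on $M$.

Suppose now that $M$ has more than one point. Then it contains an interior point
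of the cube, namely the translation average of a nonuniform point or the
midpoint of two uniform ones. Draw the chord of the cube through this interior
point and another point of $M$. Inside the cube $f$ is real-analytic, and it is
constant on part of the chord. Hence $f=\Lambda_{\max}$ on the whole chord. Its
ends are therefore vertices, and they are opposite vertices because the chord
meets the interior.

These two vertices are basis states whose diagonal elements of
${\cal H}_{\rm XY}$ sum to zero. Let $S_0$ be one whose diagonal element $H_0$ is
nonnegative, and let $d(S)$ be the number of spins in which $S$ differs from
$S_0$. Along the chord,
\begin{equation}
\sum_S\psi_b(S)\,s^{d(S)/2}(1-s)^{[N-d(S)]/2}=\psi_b(S_0)=\Lambda_{\max}>0 .
\end{equation}
Only even $d(S)$ occur, and the terms linear in $s$ give
\begin{equation}
\label{eq:flat}
\sum_{d(S)=2}\psi_b(S)=\frac N2\,\psi_b(S_0).
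\end{equation}
The off-diagonal elements of ${\cal H}_{\rm XY}$ lie in $[-1,0]$, so the
eigenvalue equation at $S_0$ implies
\begin{equation}
\sum_{d(S)=2}\psi_b(S)\ge(H_0-E_b)\,\psi_b(S_0)\ge\frac{N(1+r)}2\,\psi_b(S_0).
\end{equation}
The last step uses the trial states
$\ket{\!\rightarrow\cdots\rightarrow}\pm\ket{\!\leftarrow\cdots\leftarrow}$, one
of each parity, which have energy $-N(1+r)/2$ for $N\ge3$. This contradicts
Eq.~(\ref{eq:flat}). Thus $M$ is a single point, and by translation invariance
all $q_j$ have a common value $q_N$.

If $q_N$ is $0$ or $1$, the phases play no role. Otherwise the overlap attains
$f$ only if $\sum_{j\in S}\phi_j$ is the same modulo $2\pi$ for all $S$ of the
given parity. For any $i\ne j$, using a third site to fix the parity, we get
$\phi_i-\phi_j\equiv0$ and $\phi_i+\phi_j\equiv0$. The phases are therefore all
$0$ or all $\pi$.

In summary, {\it for $N\ge3$, $0<r\le1$ and either parity, the closest product
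states of $\ket{\Psi_b}$ are exactly $\ket{\Phi(\pm\xi_N)}$, up to a phase, for
a unique $\xi_N\in[0,\pi]$.}

\subsection{Superpositions of the two parities}
Consider $\alpha\ket{\Psi_{1/2}}+\beta\ket{\Psi_0}$ with
${\rm Re}(\alpha^*\beta)\ge0$. It is the limit, as $\tau\to\infty$, of
\begin{equation}
e^{-\tau{\cal H}_{\rm XY}}
\left[\frac{\alpha\,e^{\tau E_{1/2}}}{\psi_{1/2}(\emptyset)}\ket{\!\uparrow}
+\frac{\beta\,e^{\tau E_0}}{\psi_0(\{1\})}\ket{\!\downarrow}\right]
\otimes\ket{\!\uparrow\cdots\uparrow}.
\end{equation}
The product state being evolved lies in the closed hemisphere for every $\tau$.
The superposition is therefore a translation-invariant Lee-Yang state. The case
${\rm Re}(\alpha^*\beta)<0$ is reduced to this one by the rotation
$\prod_j\sigma_j^z$. Hence {\it every\/} superposition, including the
symmetry-broken ones, has a uniform closest product state. For real $\alpha$ and
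$\beta$ it can be taken in the form~(\ref{eq:ansatz}), with $|\xi|\le\pi$.

\subsection{Infinite chains and a second singular line}
\label{sec:infinite}
We now need the overlap with the uniform states, which was calculated in
Ref.~\cite{WVG}. For $0<k<\pi$, define $\epsilon>0$ and $\theta\in(0,\pi/2)$ by
\begin{equation}
\epsilon\,e^{2i\theta}=h-\cos k+ir\sin k .
\end{equation}
With $q=\sin^2(\xi/2)$, the result is
\begin{subequations}
\label{eq:overlap}
\begin{eqnarray}
|\ipr{\Psi_b}{\Phi(\xi)}|^2&=&w(q)\prod_{0<k<\pi}g(k,q)^2,\\
g(k,q)&=&(1-q)\cos\theta+q\sin\theta\cot(k/2).
\end{eqnarray}
\end{subequations}
The product runs over all $k=2\pi(m+b)/N$ in $(0,\pi)$, with $m$ an integer. For
$b=1/2$, the prefactor is $w=1$ ($N$ even) or $w=1-q$ ($N$ odd). For $b=0$, it
is $w=Nq(1-q)$ ($N$ even) or $w=Nq$ ($N$ odd). It is convenient to write
$g=(1-q+qt)\cos\theta$, where
\begin{equation}
\label{eq:t}
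t=\tan\theta\cot\frac k2=\frac{r(1+\cos k)}{\epsilon+h-\cos k},\qquad
\frac{\partial t}{\partial h}=-\frac t\epsilon .
\end{equation}

Let $L_N(q,h)=N^{-1}\ln|\ipr{\Psi_b}{\Phi(\xi)}|^2$. By Eq.~(\ref{eq:exact}),
${\cal E}_N=-\max_qL_N/\ln2$ exactly. For $0<q<1$, the function $\ln g$ is
continuous in $k$, apart from a term $-\ln k$ at $k=0$ when $h\le1$. The Riemann
sums $L_N$ therefore converge to
\begin{equation}
L(q,h)=\frac1\pi\int_0^\pi dk\,\ln g(k,q).
\end{equation}
The $L_N$ are concave in $q$ and $L$ is continuous on $[0,1]$, so the maxima
converge as well. The true entanglement density, for either parity, is thus
\begin{equation}
\label{eq:density}
{\cal E}(r,h)=-\frac1{\ln2}\max_{0\le q\le1}L(q,h),
\end{equation}
which is the expression proposed in Refs.~\cite{Wei05,WVG}.

To find its singularities, we examine
\begin{equation}
\label{eq:dq}
\partial_qL=\frac1\pi\int_0^\pi dk\,\frac{t-1}{1-q+qt},\qquad
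\partial_q^2L=-\frac1\pi\int_0^\pi dk\,\Big(\frac{t-1}{1-q+qt}\Big)^2<0 .
\end{equation}
Since $t$ vanishes quadratically at $k=\pi$, we have $\partial_qL\to-\infty$ as
$q\to1$. As $q\to0$, we have $\partial_qL\to T(h)-1$, where
\begin{equation}
T(h)=\frac1\pi\int_0^\pi dk\,t .
\end{equation}
For $h\le1$, $t$ grows at least as $1/k$ at small $k$, and $T=\infty$. For
$h>1$, Eq.~(\ref{eq:t}) and monotone convergence show that $T$ decreases
strictly from $\infty$ to $0$. There is thus a unique field $h_*(r)>1$ with
\begin{equation}
\label{eq:hstar}
T(h_*)=1 .
\end{equation}
The maximizer lies in $(0,1)$ for $h<h_*$, and is $q=0$ for $h\ge h_*$.

For $h\ne1$, $\theta$ is jointly analytic in $h$ and $k\in[0,\pi]$. For $h>1$
the function $g$ is analytic and positive when $0\le q<1$. For $h<1$ the same is
true of $g\sin(k/2)$ when $0<q<1$. In both cases $L$ is analytic. The implicit
function theorem and Eq.~(\ref{eq:dq}) then show that ${\cal E}$ is analytic in
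$h$ away from $1$ and $h_*$.

Near $h_*$, $L$ is analytic in a full neighborhood of $q=0$, and its stationary
point passes through $q=0$ linearly in $h$. Just below $h_*$ this gives
\begin{equation}
\max_qL=L(0,h)+\frac{T'(h_*)^2}{2\,|\partial_q^2L(0,h_*)|}(h-h_*)^2
+O\big(|h-h_*|^3\big),
\end{equation}
whereas $\max_qL=L(0,h)$ above $h_*$. The first derivative of ${\cal E}$ is
continuous, but the second jumps:
\begin{equation}
\label{eq:jump}
\partial_h^2{\cal E}\big|_{h_*^+}-\partial_h^2{\cal E}\big|_{h_*^-}
=\frac1{\pi\ln2}\,
\frac{\big(\int_0^\pi dk\,t/\epsilon\big)^2}{\int_0^\pi dk\,(t-1)^2}
\bigg|_{h=h_*}>0 .
\end{equation}

Combining this with the divergence established in the next subsection, we
conclude that {\it for $h\ge0$ the entanglement density fails to be analytic at
exactly two fields, $h=1$ and $h=h_*(r)$.} In particular, it is analytic across
the disorder line $r^2+h^2=1$. The second singular line was not identified in
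Ref.~\cite{WVG}.

In the Ising limit, write $t=[\epsilon-(h-1)]/(1-\cos k)-1$ and integrate by
parts. Equation~(\ref{eq:hstar}) becomes
$h\int_0^\pi dk\,(1+\cos k)/\epsilon=2\pi$, that is,
\begin{equation}
(1+h_*)\big[{\rm K}(\kappa)-{\rm E}(\kappa)\big]=2\pi,\qquad
\kappa=\frac{2\sqrt{h_*}}{1+h_*},
\end{equation}
where ${\rm K}$ and ${\rm E}$ are the complete elliptic integrals of modulus
$\kappa$. Their expansions near $\kappa=1$ give $h_*\approx1.18$. This lies
just beyond the smooth maximum of ${\cal E}$, reported at $h\approx1.13$ in
Ref.~\cite{WVG}.

\subsection{Divergence of the field-derivative for finite and infinite chains}
Let $q_c\in(0,1)$ be the maximizer of $L(q,1)$, and put $q_0=q_c/2$. At $q=q_0$
the first integrand in Eq.~(\ref{eq:dq}) is bounded, and it is continuous in
$(h,k)$ for $k>0$. Hence $\partial_qL_N(q_0,h)\to\partial_qL(q_0,1)>0$ as
$(h,N)\to(1,\infty)$. By concavity there are $\delta_0\in(0,1/2]$ and $N_0$ such
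that $q_N\ge q_0$ whenever $|h-1|\le\delta_0$ and $N\ge N_0$.

Because the maximizer is unique, ${\cal E}_N$ is differentiable in $h$, and the
derivative may be taken at fixed $q=q_N$. From Eq.~(\ref{eq:t}) we have
$\partial_h\ln\tan\theta=-1/\epsilon$, and therefore
\begin{equation}
\partial_h\ln g=-\frac{\cos^2\theta}{\epsilon}
+\frac{1-q}{(1-q+qt)\,\epsilon}.
\end{equation}
The last term is uniformly bounded for $q\ge q_0$. Indeed, $t\epsilon\ge r/2$
for $k\le\pi/2$, and $\epsilon\ge1/2$ for $k\ge\pi/2$. Using
$2\cos^2\theta=1+(h-\cos k)/\epsilon$, we obtain
\begin{equation}
\label{eq:sums}
\frac{\partial{\cal E}_N}{\partial h}=\frac1{N\ln2}\sum_{0<k<\pi}
\Big(\frac1\epsilon+\frac{h-\cos k}{\epsilon^2}\Big)+O(1).
\end{equation}
The sums are estimated in the Appendix. The result, {\it uniformly for
$|h-1|\le\delta_0$, $N\ge N_0$ and both parities}, is
\begin{equation}
\label{eq:uniform}
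\frac{\partial{\cal E}_N}{\partial h}
=-\frac1{2\pi r\ln2}\,\ln\Big(|h-1|+\frac1N\Big)+O(1).
\end{equation}

The same argument, with integrals in place of sums, applies at $N=\infty$ for
$h\ne1$. It shows that the divergence found in Refs.~\cite{Wei05,WVG} belongs to
the true entanglement. At finite $N$, Eq.~(\ref{eq:uniform}) shows that the
largest slope in this window is $(2\pi r\ln2)^{-1}\ln N+O(1)$. The coefficient
was previously fitted as $0.230/r$~\cite{WVG}. It also shows that the largest
slope occurs at $|h-1|=O(1/N)$, as expected for $\nu=1$, without use of a
scaling hypothesis.

\subsection{Finite-size corrections on the critical line}
At $h=1$ we have $2\theta=\arg[\sin(k/2)+ir\cos(k/2)]$, which continues
analytically to $0\le k\le2\pi$ with $\theta(2\pi-k)=-\theta(k)$. For $0<q<1$,
the function
\begin{equation}
G(k)=2g\sin\frac k2=2(1-q)\cos\theta\sin\frac k2+2q\sin\theta\cos\frac k2
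\end{equation}
is analytic and positive on $[0,2\pi]$, and symmetric about $k=\pi$. From
$\theta=\pi/4-k/(4r)+O(k^3)$ we find
\begin{equation}
G(0)=\sqrt2\,q,\qquad \frac{G'(0)}{G(0)}=\frac{1-q}{2q}-\frac1{4r}.
\end{equation}

Since $g(\pi,q)=1-q$, the squared overlap~(\ref{eq:overlap}) is the product of
$g$ over all allowed $k\in(0,2\pi)$, multiplied by $Nq$ if $b=0$. This is true
for both even and odd $N$. The product of $2\sin(k/2)$ over the same momenta is
$2$ for $b=1/2$ and $N$ for $b=0$. Hence
\begin{equation}
|\ipr{\Psi_b}{\Phi(\xi)}|^2
=2^{-A_b}\prod_{m=0}^{N-1}G\Big(\frac{2\pi(m+b)}N\Big),
\qquad A_{1/2}=1,\quad A_0=\frac12 .
\end{equation}

We apply the Euler-Maclaurin formula to $\ln G$. By symmetry, $\ln G$ and its
second derivative take equal values at $0$ and $2\pi$, while the first
derivative changes sign. This leaves
\begin{equation}
L_N(q,1)=L(q,1)-\frac{A_b\ln2}N
-\frac{2\pi}{N^2}\Big(b^2-b+\frac16\Big)\frac{G'(0)}{G(0)}+O(N^{-4}),
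\end{equation}
uniformly on compact subsets of $0<q<1$. By concavity, $q_N\to q_c$. The maximum
of $L$ is nondegenerate and the $1/N$ term does not depend on $q$, so the shift
of the maximizer contributes only at order $N^{-4}$. We arrive at
\begin{subequations}
\label{eq:fss}
\begin{eqnarray}
{\cal E}_N&=&{\cal E}(r,1)+\frac{A_b}N+\frac{C_b}{N^2}+O(N^{-4}),\\
C_0&=&-2\,C_{1/2}=\frac\pi{6\ln2}\Big(\frac{1-q_c}{q_c}-\frac1{2r}\Big).
\end{eqnarray}
\end{subequations}

The values of $A_b$ were fitted in Ref.~\cite{WVG}, and $A_{1/2}=1$ was derived
for $r=1$, within the Ansatz, in Ref.~\cite{Stephan}. The approximate relation
$C_{1/2}\approx-C_0/2$ was noticed in Ref.~\cite{WVG} without explanation.
Equation~(\ref{eq:fss}) shows that it is exact for every $r$, being the ratio of
the errors of the midpoint and trapezoidal rules. For $r=1$, the optimal angle
$\xi\approx0.8971$ quoted in Ref.~\cite{Stephan} gives $C_{1/2}\approx-1.44$ and
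$C_0\approx2.88$. The fitted values of Ref.~\cite{WVG} are $-1.44$ and $2.87$.

\section{Concluding remarks}
\label{sec:conclude}
We have shown that the geometric entanglement of a Lee-Yang state is given by a
concave maximization. For the ferromagnets~(\ref{eq:SF}), a closest product
state can therefore be chosen with the full spatial symmetry of the Hamiltonian.
For the XY chain this makes the known formulas exact, and we have added the
uniqueness of the optimum up to spin reversal, the complete list of
singularities for $r>0$, and the finite-size results~(\ref{eq:uniform})
and~(\ref{eq:fss}).

The line $h_*(r)$ calls for care when the measure is used to locate phase
transitions. Or\'us and Wei~\cite{OrusWei} distinguished singularities that come
from correlation functions from those that come from the optimal product state.
The anisotropic XY chain has one of each kind. At $h_*$ the system is gapped and
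undergoes no transition; the closest product state merely becomes fully
polarized. Our results show that this singularity belongs to the measure itself,
and cannot be removed by enlarging the Ansatz.

The method has definite limits. It identifies the optimal product state, but on
a general graph the overlap with that state must still be computed. It does not
cover frustrated antiferromagnets, the cluster-XY models of
Ref.~\cite{DegerWei}, or the entanglement between blocks of spins. Whether a
comparable concavity holds for products of blocks remains open.

\appendix
\section{Estimates of the momentum sums}
Let $\delta=h-1$, with $|\delta|\le1/2$, and let
$\lambda=\sqrt{\delta^2+r^2k^2}$. The quantities $\epsilon$ and $\lambda$ are the
lengths of the vectors $(\delta+1-\cos k,\,r\sin k)$ and $(\delta,\,rk)$, so
$|\epsilon-\lambda|=O(k^2)$. Since $\lambda\ge rk$, this gives
$\epsilon\ge\lambda/2$ for $k$ below some $k_0(r)>0$. For $k_0\le k\le\pi$,
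$\epsilon$ is bounded away from zero. Thus $\epsilon\ge c\lambda$ on $(0,\pi]$
for some $c(r)>0$, and
\begin{equation}
\frac1\epsilon=\frac1\lambda+O(1),\qquad
\frac{|h-\cos k|}{\epsilon^2}\le\frac{|\delta|}{c^2\lambda^2}+O(1).
\end{equation}

The functions $1/\lambda$ and $|\delta|/\lambda^2$ decrease with $k$, and both
are $O(N)$ for $k\ge1/N$. For each of them, $N^{-1}\sum_{0<k<\pi}$ therefore
differs from $(2\pi)^{-1}\int_{1/N}^\pi dk$ by $O(1)$. Finally,
\begin{eqnarray}
\int_{1/N}^\pi\frac{dk}\lambda
&=&\frac1r\ln\frac{r\pi+\sqrt{\delta^2+r^2\pi^2}}{r/N+\sqrt{\delta^2+r^2/N^2}}
=-\frac1r\ln\Big(|\delta|+\frac1N\Big)+O(1),\\
\int_{1/N}^\pi\frac{|\delta|\,dk}{\lambda^2}&\le&\frac\pi{2r}.
\end{eqnarray}
Inserting these estimates in Eq.~(\ref{eq:sums}) gives Eq.~(\ref{eq:uniform}).

\begin{thebibliography}{99}
\bibitem{Amico} L. Amico, R. Fazio, A. Osterloh, and V. Vedral,
Rev. Mod. Phys. {\bf 80}, 517 (2008).
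\bibitem{Shimony} A. Shimony, Ann. N.Y. Acad. Sci. {\bf 755}, 675 (1995).
\bibitem{BarnumLinden} H. Barnum and N. Linden, J. Phys. A {\bf 34}, 6787 (2001).
\bibitem{WeiGoldbart} T.-C. Wei and P. M. Goldbart,
Phys. Rev. A {\bf 68}, 042307 (2003).
\bibitem{Wei05} T.-C. Wei, D. Das, S. Mukhopadyay, S. Vishveshwara, and
P. M. Goldbart, Phys. Rev. A {\bf 71}, 060305(R) (2005).
\bibitem{WVG} T.-C. Wei, S. Vishveshwara, and P. M. Goldbart,
{\it Global geometric entanglement in transverse-field XY spin chains: finite
and infinite systems}, arXiv:1012.4114.
\bibitem{Azimi} V. Azimi Mousolou, C. M. Canali, and E. Sj\"oqvist,
arXiv:1303.1623.
\bibitem{DegerWei} A. Deger and T.-C. Wei, arXiv:1702.01800.
\bibitem{OrusWei} R. Or\'us and T.-C. Wei, arXiv:0910.2488.
\bibitem{Shi} Q.-Q. Shi, R. Or\'us, J. O. Fj{\ae}restad, and H.-Q. Zhou,
New J. Phys. {\bf 12}, 025008 (2010).
\bibitem{HuangLin} C.-Y. Huang and F.-L. Lin, Phys. Rev. A {\bf 81}, 032304 (2010).
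\bibitem{Stephan} J.-M. St\'ephan, G. Misguich, and F. Alet,
Phys. Rev. B {\bf 82}, 180406(R) (2010).
\bibitem{Hayashi} M. Hayashi, D. Markham, M. Murao, M. Owari, and S. Virmani,
J. Math. Phys. {\bf 50}, 122104 (2009).
\bibitem{Hubener} R. H\"ubener, M. Kleinmann, T.-C. Wei,
C. Gonz\'alez-Guill\'en, and O. G\"uhne, Phys. Rev. A {\bf 80}, 032324 (2009).
\bibitem{Weinbrenner} L. T. Weinbrenner and O. G\"uhne, arXiv:2505.01394.
\bibitem{LeeYang} T. D. Lee and C. N. Yang, Phys. Rev. {\bf 87}, 410 (1952).
\bibitem{Asano} T. Asano, J. Phys. Soc. Jpn. {\bf 29}, 350 (1970).
\bibitem{SuzukiFisher} M. Suzuki and M. E. Fisher,
J. Math. Phys. {\bf 12}, 235 (1971).
\bibitem{Wong} B. Wong, S. Bravyi, D. Gosset, and Y. Liu,
{\it Lee-Yang tensors and Hamiltonian complexity}, arXiv:2602.03605.
\bibitem{Bravyi} S. Bravyi, D. Gosset, Y. Liu, and B. Wong,
{\it Efficient quantum algorithm for Heisenberg spin systems}, arXiv:2607.14401.
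\bibitem{Hofgard} J. Hofgard, {\it The geometry of Lee-Yang tensors},
arXiv:2610.09485.
\bibitem{Garding} L. G{\aa}rding, J. Math. Mech. {\bf 8}, 957 (1959).
\bibitem{AASV} Y. Alimohammadi, N. Anari, K. Shiragur, and T.-D. Vuong,
{\it Fractionally log-concave and sector-stable polynomials: counting planar
matchings and more}, arXiv:2102.02708.
\end{thebibliography}
\end{document}
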